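\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Similarity structures \\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the fundamental group of a compact manifold acts by similarities, not all of
them isometries, for some Riemannian metric on the universal cover. Kourganoff proved that
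the cover is then flat, or irreducible, or the product of a Euclidean space and an
irreducible incomplete manifold. The existing proofs rest on the dynamics of foliations
with a transverse similarity structure. We give a short proof of a different kind. We solve
a Poisson equation whose right-hand side is the norm of the curvature of one local factor.
By the maximum principle, the solution is constant along the complementary factor, and this
reduces the problem to the classical de Rham theorem for complete metrics. The proof covers
all dimensions and all smooth metrics.
\end{abstract}

\section{Introduction}

\subsection{Similarity structures}

Throughout, manifolds are connected and have no boundary, and metrics are smooth. A
diffeomorphism $\gamma$ of a Riemannian manifold is a \emph{similarity} if it multiplies
the metric by a constant $\rho(\gamma)^2$; the number $\rho(\gamma)>0$ is its \emph{ratio}.
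To give a \emph{similarity structure} on a manifold $M$ is to give a metric $g$ on the
universal cover $\tilde M$ for which all deck transformations are similarities. Two
examples should be kept in mind.

\begin{example}\label{exCone}
Let $(S,g_S)$ be a compact Riemannian manifold and $0<\lambda<1$. The map
$(x,t)\mapsto(x,\lambda t)$ is a similarity of the cone
$(S\times\R_{>0},\ t^2g_S+dt^2)$, so the compact quotient of the cone by this map has a
similarity structure. For the unit sphere, the cone is $\R^n\setminus\{0\}$.
\end{example}

\begin{example}[Matveev--Nikolayevsky~\cite{MN15}]\label{exMN}
Let $A\in SL_2(\mathbb Z)$ have eigenvalues $\lambda\in(0,1)$ and $\lambda^{-1}$, and let
$(x,y)$ be linear coordinates on $\R^2$ which diagonalize $A$. Equip $\R^2\times\R_{>0}$
with the metric
\[ g=dx^2+z^4dy^2+dz^2 . \]
The translations of the lattice $\mathbb Z^2$ and the map
$(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,\lambda z)$ generate a group of similarities whose
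quotient is a compact manifold. The universal cover is the product of a line and a surface
of curvature $-2/z^2$.
\end{example}

A Riemannian manifold is \emph{irreducible} if its holonomy group preserves no nonzero
proper subspace of the tangent space. In 1979, Gallot~\cite{Gal} showed that a cone over a
compact manifold is flat or irreducible. Belgun and Moroianu~\cite{BM} obtained the same
alternative for non-Riemannian similarity structures on compact manifolds, under a
hypothesis on the lifetime of geodesics, and conjectured that this hypothesis could be
dropped. Example~\ref{exMN} shows that it cannot. The correct statement was proved for
analytic metrics by Matveev and Nikolayevsky~\cite{MN17}, and in general by
Kourganoff~\cite[Theorem~1.5]{Kou}:

\begin{thm}[Kourganoff]\label{thmMain}
Let $g$ be a similarity structure on a compact manifold $M$, and suppose that some element
of $\pi_1(M)$ has ratio different from $1$. Then exactly one of the following holds:
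\begin{enumerate}
\item $(\tilde M,g)$ is flat.
\item $(\tilde M,g)$ is irreducible, of dimension at least $2$.
\item $(\tilde M,g)$ is a Riemannian product $\R^q\times N$, where $\R^q$ is a Euclidean
space of dimension $q\geq1$, and $N$ is irreducible, not flat and not complete.
\end{enumerate}
\end{thm}

Kourganoff derives this from a theorem on foliations with a transverse similarity
structure. He shows that the holonomy pseudogroup of such a foliation is equicontinuous
unless the structure is flat, invokes a theorem by which the foliation is then Riemannian,
and concludes with the splitting theorem of Ponge and Reckziegel~\cite{PR} and a study of
proper actions. In 2025, Flamencourt and Zeghib~\cite{FZ} gave a more conceptual proof. It
also goes through equicontinuity, after linearizing the holonomy by means of a Haefliger
structure.

The purpose of this paper is to prove Theorem~\ref{thmMain} without any of these tools. We
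only use de Rham's theorem and textbook facts about the Laplacian
(Theorems~\ref{thmDeRham} and~\ref{thmElliptic}). The other results of~\cite{Kou}
and~\cite{FZ}, on general foliations, locally metric connections and closures of leaves,
are not addressed here.

\subsection{De Rham decomposition}

We need de Rham's theorem in the following form (see~\cite[Chapter~IV, \S\S5--6]{KN}).

\begin{thm}[de Rham]\label{thmDeRham}
Let $X$ be a simply connected Riemannian manifold.
\begin{enumerate}
\item There is an orthogonal splitting $TX=E_0\oplus E_1\oplus\dots\oplus E_r$ into
parallel distributions, such that the holonomy group acts trivially on $E_0$, and
irreducibly and nontrivially on each of $E_1,\dots,E_r$. It is unique up to the order of
$E_1,\dots,E_r$.
\item If $TX=E\oplus F$ is an orthogonal splitting into parallel distributions, then each
point has a neighborhood which is a Riemannian product $U_E\times U_F$, with factors
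tangent to $E$ and $F$.
\item If moreover $X$ is complete, then $X$ itself is such a product.
\end{enumerate}
\end{thm}

In Theorem~\ref{thmMain}, the metric $g$ is not complete, since a deck transformation of
ratio less than $1$ is a contraction without fixed point. Thus only the first two items
apply to $g$. We shall apply the third one to another metric.

\subsection{Adapted gauges}

\begin{definition}
A \emph{gauge} is a function $f:\tilde M\to\R$ such that
$f\circ\gamma=f+\log\rho(\gamma)$ for all $\gamma\in\pi_1(M)$. Equivalently, $e^{-2f}g$
descends to $M$.
\end{definition}

If $E$ is a parallel distribution, we write $R_E$ for the restriction to $E$ of the
curvature tensor of $g$. The whole difficulty of Theorem~\ref{thmMain} lies in the next
statement.

\begin{thm}\label{thmGauge}
Let $g$ be a similarity structure on a compact manifold $M$. Let $T\tilde M=E\oplus F$ be
an orthogonal splitting into nonzero parallel distributions, both invariant under
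$\pi_1(M)$. If $R_E$ is not identically zero, then there is a smooth gauge $f$ such that
$df$ vanishes on $F$.
\end{thm}

The idea is to look for a gauge satisfying
\[ \Delta f=c\abs{R_E} \]
for some constant $c$. The right-hand side is constant along $F$, and the Laplacian
$\Delta_F$ in the direction of $F$ commutes with $\Delta$. Hence $\Delta_Ff$ is harmonic.
The maximum principle gives it a sign, and one integration by parts finishes the argument.
The set where $R_E$ vanishes, which is the source of the trouble for non-analytic metrics,
needs no geometric analysis. In Example~\ref{exMN}, the solution is $f=\log z$, with
$\Delta f=z^{-2}$.

\bigskip\noindent\textbf{Related work.}
The metrics $e^{-2f}g$ given by Theorem~\ref{thmGauge} are the \emph{adapted metrics} of
Flamencourt~\cite{Fla}, who constructed them by convolution. Moroianu and Pilca~\cite{MP}
then showed that the Gauduchon metric is adapted. Both papers take Theorem~\ref{thmMain} as
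their starting point. Here the order is reversed: the adapted metric comes first, and the
splitting follows. The norm of the curvature of a factor already plays a central role
in~\cite{MN17} and~\cite{Kou}, and the device of changing the metric on $E$ alone comes
from~\cite[Section~3]{Kou}. Lemma~\ref{lemmaGauduchon} is Gauduchon's theorem~\cite{Gau},
phrased in terms of harmonic functions as in~\cite{MP}; we include its standard proof. The
new ingredient is Proposition~\ref{propKey}.

\subsection{Structure of the paper}
Section~\ref{sectHarmonic} contains two lemmas on harmonic functions. They are used in
Section~\ref{sectGauge} to prove Theorem~\ref{thmGauge}, from which we deduce
Theorem~\ref{thmMain} in Section~\ref{sectSplitting}.

\section{Harmonic functions on the universal cover}\label{sectHarmonic}

In this section, $g$ is a similarity structure on a compact manifold $M$ of dimension
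$n\geq3$. Norms, gradients, divergences and the Laplacian $\Delta=\dive\nabla$ refer to
$g$, unless another metric is indicated.

\subsection{Generalities on elliptic operators}

The following facts are classical: see for instance~\cite[Appendix]{Bes} and~\cite{GT}.

\begin{thm}\label{thmElliptic}
On a Riemannian manifold, let $L$ be the sum of the Laplacian and a smooth vector field.
\begin{enumerate}
\item (Strong maximum principle.) A $C^2$ function $u$ which satisfies $Lu\leq0$ and
attains its minimum is constant.
\item (Regularity.) A distribution $u$ is smooth on any open set where $Lu$ is smooth.
\item (Fredholm alternative.) If the manifold is compact, then $L$ and its formal adjoint
$L^*$ have kernels of the same finite dimension, made of smooth functions. For a Lipschitz
function $\varphi$, the equation $Lu=\varphi$ has a $C^2$ solution if and only if $\varphi$
is orthogonal to $\ker L^*$.
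\end{enumerate}
\end{thm}

\subsection{Weights}

A function or a $1$-form $u$ on $\tilde M$ has \emph{weight} $w$ if
$\gamma^*u=\rho(\gamma)^wu$ for all $\gamma\in\pi_1(M)$. Functions of weight $0$ are
identified with functions on $M$; when continuous, they attain their maximum. The Laplacian
lowers weights by $2$. If $f$ is a $C^2$ gauge, then $e^f$, $df$ and $\Delta f$ have
weights $1$, $0$ and $-2$.

Smooth gauges exist: lift any smooth positive density $\mu$ from $M$ to $\tilde M$, and
define $f_0$ by $\vol_g=e^{nf_0}\mu$. We fix such an $f_0$, and view $g_0=e^{-2f_0}g$ as a
metric on $M$.

If $u$ has weight $-n$, the density $u\,\vol_g$ descends to $M$, and we denote its integral
by $\int_Mu$. For a $C^1$ one-form $\alpha$ of weight $2-n$, we have
\begin{equation}\label{eqStokes}
\int_M\dive\alpha=0 .
\end{equation}
Indeed, $e^{(n-2)f_0}\alpha$ is a $1$-form on $M$, and
$(\dive\alpha)\,\vol_g=\dive_{g_0}(e^{(n-2)f_0}\alpha)\,\vol_{g_0}$.

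\begin{lemma}[Gauduchon]\label{lemmaGauduchon}
There is a positive harmonic function $h$ of weight $2-n$ with the following property: if
$\varphi$ is locally Lipschitz, has weight $-2$ and satisfies $\int_Mh\varphi=0$, then
$\varphi=\Delta u$ for some $C^2$ function $u$ of weight $0$.
\end{lemma}

\begin{proof}
The operator $L=e^{2f_0}\Delta=\Delta_{g_0}+(n-2)\nabla^{g_0}f_0$ acts on functions on $M$.
By the strong maximum principle, its kernel consists of the constants, so $\ker L^*$ is a
line. Applying~\eqref{eqStokes} to $v\,du-u\,dv$, with $u$ of weight $0$ and $v$ of weight
$2-n$, gives $\int_Mv\Delta u=\int_Mu\Delta v$. Thus multiplication by $e^{(2-n)f_0}$ maps
$\ker L^*$ onto the space of harmonic functions of weight $2-n$. Let $h$ span this space.
The stated property is then the Fredholm alternative.

If $h$ took both signs, there would be a smooth $\varphi>0$ of weight $-2$ with
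$\int_Mh\varphi=0$. We would get $\Delta u=\varphi>0$, which is absurd at a maximum of $u$.
So we may assume $h\geq0$, and then $h>0$ by the strong maximum principle.
\end{proof}

\begin{lemma}\label{lemmaSign}
Let $\psi$ be a harmonic function of weight $-m$, where $0<m\leq n-2$. If $\psi\leq0$ at
one point, then $\psi\leq0$ everywhere.
\end{lemma}

\begin{proof}
The positive function $v=h^{m/(n-2)}$ has weight $-m$, and $\Delta v\leq0$ because the
exponent lies in $(0,1]$. The quotient $\psi/v$ has weight $0$, so it has a maximum $a$.
Suppose that $a>0$. Then $av-\psi$ is nonnegative, vanishes somewhere, and satisfies
$\Delta(av-\psi)\leq0$. By the strong maximum principle, $\psi=av$ is positive everywhere,
contrary to the hypothesis.
\end{proof}

\section{Construction of an adapted gauge}\label{sectGauge}

We now take up the hypotheses of Theorem~\ref{thmGauge}. Since $R_E\not\equiv0$, the rank
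of $E$ is at least $2$, so $n=\dim M\geq3$.

Call a function \emph{basic} if it is constant on the leaves of $F$. Write $d_Fu$ for the
$1$-form which equals $du$ on $F$ and $0$ on $E$, and set $\Delta_Fu=\dive(d_Fu)$. In a
local product $U_E\times U_F$, the operator $\Delta_F$ is the Laplacian of $U_F$, and
$\Delta$ is the sum of the Laplacians of the two factors. Therefore $\Delta_F$ commutes
with $\Delta$ and annihilates continuous basic functions, in the sense of distributions.
Since $\pi_1(M)$ preserves $E$ and $F$, the form $d_Ff$ has weight $0$ and the function
$\Delta_Ff$ has weight $-2$, for every $C^2$ gauge $f$.

\begin{prop}\label{propKey}
Let $k\geq0$ be a locally Lipschitz basic function of weight $-2$, not identically zero.
Then there is a basic $C^2$ gauge $f$, which is smooth on every open set where $k$ is
smooth.
\end{prop}

\begin{proof}
Since $\int_Mhk>0$, there is a constant $c$ such that $\int_Mh\,(ck-\Delta f_0)=0$.
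Lemma~\ref{lemmaGauduchon} gives a function $u$ of weight $0$ with
$\Delta u=ck-\Delta f_0$. Then $f=f_0+u$ is a $C^2$ gauge such that
\begin{equation}\label{eqPoisson}
\Delta f=ck ,
\end{equation}
and it is smooth on every open set where $k$ is. Let us show that $f$ is basic.

The function $e^{2f}k$ has weight $0$, so it attains its maximum at some point $x_0$. On
the leaf of $F$ through $x_0$, the function $k$ is a positive constant. Hence the
restriction of $f$ to this leaf is maximal at $x_0$, and
\begin{equation}\label{eqMax}
d_Ff(x_0)=0,\qquad\Delta_Ff(x_0)\leq0 .
\end{equation}

\emph{Suppose that $n\geq4$.} By~\eqref{eqPoisson}, we have
\[ \Delta(\Delta_Ff)=\Delta_F(\Delta f)=c\,\Delta_Fk=0 \]
in the sense of distributions. So $\Delta_Ff$ is a smooth harmonic function of weight $-2$.
By~\eqref{eqMax} and Lemma~\ref{lemmaSign} with $m=2$, we get $\Delta_Ff\leq0$ everywhere.
Now apply~\eqref{eqStokes} to the form $e^{(2-n)f}d_Ff$:
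\[ \int_Me^{(2-n)f}\left(\Delta_Ff-(n-2)\abs{d_Ff}^2\right)=0 . \]
Both terms in the parenthesis are nonpositive, so $d_Ff=0$.

\emph{Suppose that $n=3$.} Then $F$ has rank $1$. As $\tilde M$ is simply connected, $F$ is
spanned by a parallel unit vector field $T$. Replacing $M$ by a double cover if necessary,
we may assume that $\pi_1(M)$ preserves the orientation of $F$, so that $Tf$ has weight
$-1$. The field $T$ commutes with $\Delta$, so $\Delta(Tf)=c\,Tk=0$ in the sense of
distributions. Thus $Tf$ is a smooth harmonic function, which vanishes at $x_0$
by~\eqref{eqMax}. Lemma~\ref{lemmaSign} with $m=1$, applied to $Tf$ and to $-Tf$, gives
$Tf=0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thmGauge}.}
Let $k=\abs{R_E}$. This function has weight $-2$. It is basic because, in a local product,
$R_E$ is the curvature tensor of $U_E$. Being the norm of a smooth tensor, it is locally
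Lipschitz, and smooth on $\{k>0\}$. Proposition~\ref{propKey} gives a basic $C^2$ gauge $f$
which is smooth on $\{k>0\}$.

To obtain a gauge which is smooth everywhere, choose a smooth function $\chi\geq0$ on $\R$
which vanishes near $0$ and is positive at the maximum value of $e^{2f}k$. The function
$k\,\chi(e^{2f}k)$ is nonnegative, basic, of weight $-2$ and not identically zero. It is
smooth, since it vanishes near $\{k=0\}$. Applying Proposition~\ref{propKey} to it yields a
smooth basic gauge. \qed

\begin{remark}
The hypothesis on $R_E$ cannot be removed. On $\R^n\setminus\{0\}$ with $n\geq3$
(Example~\ref{exCone}), every continuous gauge differs from $\log\abs x$ by a bounded
function, so none is constant along a line.
\end{remark}

\section{Decomposition of the universal cover}\label{sectSplitting}

It remains to deduce Theorem~\ref{thmMain}. The three cases exclude one another: a flat
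simply connected manifold of dimension at least $2$ is reducible, and in the third case
$\tilde M$ is reducible and not flat.

Consider the splitting $T\tilde M=E_0\oplus\dots\oplus E_r$ of Theorem~\ref{thmDeRham}. If
$r=0$, then $\tilde M$ is flat. Otherwise, put $E=E_1$ and $F=E^\perp$. We have
$R_E\not\equiv0$, for otherwise $E$ would be a flat bundle over a simply connected
manifold, and would have trivial holonomy. In particular, $E$ has rank at least $2$. If
$F=0$, we are in the second case. From now on, we assume that $F\neq0$.

Similarities preserve the Levi-Civita connection and orthogonality, so $\pi_1(M)$ permutes
$E_1,\dots,E_r$ by the uniqueness in Theorem~\ref{thmDeRham}. After passing to a finite
cover of $M$, we may assume that $\pi_1(M)$ preserves $E$ and $F$; it still contains
elements of ratio different from $1$. Let $f$ be the gauge given by
Theorem~\ref{thmGauge}. Write $g=g_E+g_F$ according to the splitting $E\oplus F$, and set
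\[ g'=e^{-2f}g_E+g_F . \]

\begin{lemma}\label{lemmaComplete}
The metric $g'$ is complete, and $E$ and $F$ are parallel for $g'$.
\end{lemma}

\begin{proof}
In a local product $U_E\times U_F$, the function $f$ depends only on the first variable. So
$g'$ is a product metric there, and $E$ and $F$ are parallel for $g'$.

The metric $\hat g=e^{-2f}g=e^{-2f}g_E+e^{-2f}g_F$ descends to $M$, hence is complete.
Since $df$ vanishes on $F$, we have $\abs{df}_{g'}=\abs{df}_{\hat g}$. This is a continuous
function on $M$, so it is bounded. Therefore $f$ is bounded on each ball of $g'$, and on
this ball $\hat g\leq Cg'$ for some constant $C$. Thus the balls of $g'$ are bounded for
$\hat g$, hence relatively compact, and $g'$ is complete.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thmMain}.}
By Lemma~\ref{lemmaComplete} and Theorem~\ref{thmDeRham}, we have
$(\tilde M,g')=(N,g'_N)\times(Q,g_Q)$, where $N$ and $Q$ are tangent to $E$ and $F$. The
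factor $(Q,g_Q)$ is complete and simply connected, of dimension $q\geq1$. As $f$ is basic,
it is a function on $N$, and so
\[ (\tilde M,g)=(N,\,e^{2f}g'_N)\times(Q,g_Q) . \]

The function $e^{2f}\abs{R_F}$ has weight $0$, so it is bounded by a constant $C$. Since
$\abs{R_F}$ is a function on $Q$, namely the norm of the curvature of $g_Q$, this reads
\[ \abs{R_F}(z)\leq Ce^{-2f(y)}\qquad\text{for all }y\in N,\ z\in Q . \]
Some element of $\pi_1(M)$ has ratio greater than $1$, so $f$ is not bounded above.
Therefore $R_F=0$. Being flat, complete and simply connected, $Q$ is the Euclidean space
$\R^q$.

Finally, $(N,e^{2f}g'_N)$ is irreducible and not flat by the choice of $E$. It is not
complete, because $(\tilde M,g)$ is not. We are in the third case. \qed

\end{document}
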